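# Slow mixing on time-varying Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon and Sousi conjectured that, on a vertex-transitive graph of bounded degree, random walk on dynamical percolation mixes as fast as simple random walk, up to a factor depending only on the degree and the percolation parameters. We disprove the conjecture for total variation mixing. For every refresh rate, we construct one sequence of Cayley graphs of constant degree on which the ratio of the two mixing times diverges at every edge density $p\in(0,1)$. On $n$ vertices, the ratio is at least of order $\log\log n/\log\log\log n$.

## 1. Introduction

A network whose links fail and recover is often studied through the static network of all possible links. Dynamical percolation [6] is the simplest setting in which to test this approximation. Each edge of a graph is refreshed at rate $\mu$, and is then declared open with probability $p$. Peres, Stauffer and Steif [16] introduced the random walk that moves along the open edges, and found the order of its mixing time on the subcritical torus. Later work treats the supercritical torus [15] and dependent environments [5, 12].

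Hermon and Sousi [10] developed a comparison with simple random walk on arbitrary graphs. They compared hitting times, relaxation times and log-Sobolev constants, and they bounded the mixing time by the spectral profile of the static graph. They expected a direct comparison of mixing times to fail in general, because mixing times are sensitive to bounded changes of edge weights [3, 7, 9]. For vertex-transitive graphs, however, they conjectured that it holds with a constant depending on the degree. Their results confirm this for transitive graphs of moderate growth.

These examples of sensitivity do not decide the conjecture. The graphs in [3, 7, 9] are far from transitive, and the Cayley graphs of Hermon and Kozma [8] have unbounded degree. In each case, moreover, the perturbation is chosen by hand, whereas dynamical percolation applies the same rule to every edge.

We show that the conjecture is false in total variation. Dynamical percolation distinguishes edges that lie in triangles from edges that do not. The effect is tiny, but we build a group in which it destroys an exact cancellation on which fast mixing depends.

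Section 2 defines the model and states the theorem, and Section 3 describes the construction informally. Section 4 introduces the graphs, and Section 5 bounds the mixing time of the static walk. Section 6 isolates the effect of triangles, and Section 7 converts it into a lower bound for the dynamic walk. Section 8 contains concluding remarks. Two technical lemmas are proved in Section 9.

## 2. Model preliminaries

### 2.1. The two walks

Let $G$ be a finite, connected, $d$-regular graph with $n$ vertices. The *static walk* jumps at rate $1$ to a uniformly chosen neighbor.

Fix $\mu>0$ and $p\in(0,1)$. Independently, each edge is refreshed at rate $\mu$, becoming open with probability $p$ and closed otherwise. At rate $1$, the *dynamic walk* attempts a uniformly chosen incident edge, and it crosses the edge if it is open. The walker and the edge configuration together form a reversible Markov chain, the *full process*. In equilibrium, the walker is uniform and independent of the edges, which are i.i.d. Bernoulli$(p)$.

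### 2.2. Mixing times

The mixing time of a chain is the first time at which its total variation distance from equilibrium is at most $1/4$ from every initial state. We write $t_{\rm mix}^{\rm SRW}$ and $t_{\rm mix}^{(\mu,p)}$ for the mixing times of the static walk and the full process.

Suppose the edges start in equilibrium, and the law of the walker at time $t$ is at distance more than $1/4$ from uniform. Then $t_{\rm mix}^{(\mu,p)}>t$. We prove our lower bound in this form.

### 2.3. The comparison conjecture

In [10, Section 1.1, item (5)], Hermon and Sousi conjecture that vertex-transitive graphs satisfy

$$
t_{\rm mix}^{(\mu,p)}\le C(d)\left(\frac{t_{\rm mix}^{\rm SRW}}{\mu p}+\frac{\log n}{\mu}\right),\qquad \mu\le1. \tag{2.1}
$$

**Theorem 2.1.** *For every $\mu>0$, there exist $d$ and a sequence of connected $d$-regular Cayley graphs, with $n\to\infty$ vertices, that has the following property. For every $p\in(0,1)$, there is $c=c(\mu,p)>0$ such that, for all large $n$ in the sequence,*

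$$
t_{\rm mix}^{(\mu,p)}\ \ge\ c\,\frac{\log\log n}{\log\log\log n}\,\bigl(t_{\rm mix}^{\rm SRW}+\log n\bigr).
$$

Thus (2.1) fails even if the constant may depend arbitrarily on $d$, $\mu$ and $p$. It fails for subcritical densities $p<1/d$, and also for $p$ arbitrarily close to $1$.

## 3. The counterexample: Informal description

A lamplighter walks on a long, thin torus of length $M$. Each site carries a lamp, which is a permutation of a small set consisting of two cycles. The lamplighter operates four *stations*, equally spaced along the torus, and each station multiplies the lamp beneath it by generators of its own subgroup. Placing lamp generators at distant offsets is an idea of Brieussel and Zheng [1]; see [14] for mixing on ordinary lamplighter groups.

When the lamplighter goes around the torus, every lamp meets the stations in order. The first randomizes the permutation apart from the image of one marked point. The second sends the marked point to a random cycle. The third rotates the two cycles. The fourth randomizes within two halves of the set.

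If the two cycles rotate according to the same law, the outcome is uniform, as in the subgroup algorithm of Diaconis and Shahshahani [2]. The static walk therefore mixes in a bounded number of trips, that is, in time $O(M^2)$.

The edges that rotate the first cycle lie in triangles, while those that rotate the second do not. The dynamic walk can go around a triangle and meet an edge whose state it already knows. As a result, the first cycle rotates slightly faster.

A trip now reduces the bias of a lamp by only a power of $\log M$. Polynomially many lamps share the same sign of bias, so the bias remains detectable for order $\log M/\log\log M$ trips.

## 4. Preliminaries and the graphs

Let $M\to\infty$ through multiples of $8$, and put

$$
L:=\log M,\qquad M':=\lfloor M/L^{40}\rfloor,\qquad q:=\lfloor L^{30}\rfloor,\qquad R:=\lceil L^2\rceil .
$$

Let $F$ be a cyclic group of even order, and let $\zeta$ be its involution. We choose $F$ in Lemma 6.1, depending only on $\mu$. Unless stated otherwise, constants $c,C>0$ may depend on $\mu$, $p$ and $F$, but not on $M$.

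### 4.1. The lamps

Let $Y:=\mathbb Z_q\times\{1,2\}$ and $y_0:=(0,1)$, and define

$$
Y_+:=\{y_0\}\cup\{(y,2):y\ne0\},\qquad Y_-:=Y\setminus Y_+.
$$

For each $y$, exactly one of $(y,1)$ and $(y,2)$ belongs to $Y_+$. Permutations act on the right. Let $u_i$ send $(y,i)$ to $(y+1,i)$ and fix the other cycle. We use four subgroups of $\operatorname{Sym}(Y)$:

- $H_0$ is the stabilizer of $y_0$;
- $H_1$ is generated by the involution that exchanges $(y,1)$ and $(y,2)$ for all $y$;
- $H_2:=\langle u_1,u_2\rangle\cong\mathbb Z_q^2$;
- $H_3:=\operatorname{Sym}(Y_+)\times\operatorname{Sym}(Y_-)$.

**Lemma 4.1.** *Let $g_k\in H_k$, $0\le k\le3$, be independent. Suppose that $g_0,g_1,g_3$ are uniform, and that $g_2=u_1^{r_1}u_2^{r_2}$, where $r_1$ and $r_2$ have the same law. Then $g_0g_1g_2g_3$ is uniform on $\operatorname{Sym}(Y)$.*

*Proof.* For each $y$, the point $y_0g_1g_2$ is equally likely to be $(y,1)$ or $(y,2)$. It therefore lies in $Y_+$ with probability $1/2$, and $y_0g_1g_2g_3$ is uniform on $Y$. Thus the coset $H_0g_1g_2g_3$ is uniform, and $g_0$ selects a uniform element of it. ∎

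Kassabov [11] proved that the symmetric groups have generating sets of bounded size whose Cayley graphs form an expander family. Hence, for $k=0,1,3$, we can choose a symmetric generating set $S_k\not\ni1$ of $H_k$ with two properties. Its size is bounded by an absolute constant, and the walk that applies each generator at rate $1$ has spectral gap bounded below by a positive absolute constant. For $H_3$, take the union of such sets for the two factors.

### 4.2. The generators

Let $\mathbb T:=\mathbb Z_M\times\mathbb Z_{M'}$ and

$$
\Gamma:=(\operatorname{Sym}(Y)\wr\mathbb T)\times F .
$$

An element consists of a lamp in $\operatorname{Sym}(Y)$ at every site of $\mathbb T$, a lamplighter position $z\in\mathbb T$, and an element of $F$. We call the first coordinate of $z$ the *clock*.

Put $o_k:=(kM/4,0)$. For $g\in H_k$, let "$g$ at station $k$" be the element of $\Gamma$ whose right action multiplies the lamp at $z-o_k$ on the right by $g$. Thus station $k$ serves site $x$ when $z=x+o_k$.

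The generating set $S$ consists of the following *letters*:

1. the four moves of the lamplighter by $(\pm1,0)$ and $(0,\pm1)$;
2. the elements of $S_k$ at station $k$, for $k=0,1,3$;
3. the eight elements $u_1^{\pm1},\ u_1^{\pm2},\ u_2^{\pm1},\ u_2^{\pm2}\zeta$, where the $u_i$ act at station $2$;
4. the elements of $F\setminus\{1\}$.

The set $S$ is symmetric. It generates $\Gamma$ because $H_0$ and $H_1$ generate $\operatorname{Sym}(Y)$. Let $G_M$ be the Cayley graph, and let $d:=|S|$. Letters outside $F$ are called *rare*. Their number is at most an absolute constant $d_0$, so $d$ is bounded in $M$.

The number of vertices is $n=|F|\,MM'\,((2q)!)^{MM'}$. For large $M$,

$$
M\le\log n\le M^2. \tag{4.1}
$$

### 4.3. Occupation times

The torus is thin enough that the clock nearly determines the time spent at each site. The next lemma makes this precise for both walks. Functions supported in $[-R,R]^2$ are also regarded as functions on $\mathbb T$, and likewise in one dimension.

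**Lemma 4.2.** *Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d. Suppose that $\xi$ determines*

- *a step $D(\xi)\in\mathbb Z^2\cap[-R,R]^2$, which takes each of the values $(1,0)$ and $(0,1)$ with probability at least $c$;*
- *a function $h(\xi,\cdot)\ge0$, supported in $[-R,R]^2$, with total mass at most $4R^2$.*

*Put $\bar h:=\mathbb E\sum_xh(\xi,x)$ and $Z_j:=\sum_{i\le j}D(\xi_i)$, and let $W_j$ be the first coordinate of $Z_j$. Let $g$ be a probability vector on $\mathbb Z\cap[-R,R]$, and define*

$$
A_j(x):=\frac1{M'}\sum_{i<j}g(x_1-W_i),\qquad x=(x_1,x_2)\in\mathbb T.
$$

*With probability $1-o(1)$, for all $x\in\mathbb T$ and $j\le M^2L$,*

$$
\Bigl|\sum_{i<j}h(\xi_{i+1},x-Z_i)-\bar hA_j(x)\Bigr|\le2L^{28}
\qquad\text{and}\qquad A_j(x)\le CL^{43}.
$$

The proof is in Section 9.1.

## 5. The static walk

**Proposition 5.1.** *On $G_M$, we have $t_{\rm mix}^{\rm SRW}\le CM^2$.*

*Proof.* By transitivity, we may start at the identity. Each letter is applied at the times of its own Poisson process of rate $1/d$.

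The jumps of the clock, lifted to $\mathbb Z$, form a simple random walk. Divide them into windows of $M^2$ jumps. Call a window *good* if its displacement process $(U_j)_{j\le M^2}$ satisfies

$$
|U_j-3j/M|\le M/100\qquad\text{for all }j, \tag{5.1}
$$

and visits every integer in $[M/4,2M]$ at least $M/L$ times.

Simple random walk and Brownian motion can be coupled so that, at time $m$, their positions and their local times at all integers differ by $o(m^{1/3})$, uniformly in the integer, almost surely [17, Theorem 10.1]. With positive probability, Brownian motion stays within $1/200$ of $t\mapsto3t$ on $[0,1]$. On this event, its local time at time $1$ has a positive minimum on $[1/4,2]$, by the Ray–Knight theorem [13, Chapter 6].

Each window is therefore good with probability bounded below, independently of the others. For a large constant $C$, a good window is completed before time $t:=CM^2$ with probability at least $0.9$.

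Consider the first good window and a site $x$. Relative to the initial clock of the window, $x_1$ has a lift $a\in[M/4,5M/4)$. By (5.1), the visits of the clock to the points of $a+(M/4)\mathbb Z$ occur in disjoint time intervals, in increasing order. Hence the lamp at $x$ is served by stations $0,1,2,3$ in succession, with no interruption by another station.

Apply Lemma 4.2 to the jump chain of the lamplighter, with $h$ and $g$ the unit masses at the origin. With probability $1-o(1)$, for every $x$ and $k$, the interval belonging to station $k$ contains at least $L^{39}/2$ visits to $x+o_k$. The holding times are i.i.d. exponential and independent of the jump chain. By a union bound, with probability $1-o(1)$ each of these services lasts a total time of at least $cL^{39}$.

Now condition on a lamplighter trajectory with these properties. The lamps are independent, and so are the increments of one lamp over disjoint time intervals. For $k=0,1,3$, the increment produced by station $k$ is within total variation distance

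$$
\sqrt{(2q)!}\,e^{-cL^{39}}\le e^{-L^2}
$$

of uniform on $H_k$. At station $2$, the rotations of the two cycles have the same law.

By Lemma 4.1, the product of the four increments is within $3e^{-L^2}$ of uniform. Multiplication by the independent earlier and later increments preserves this bound. There are at most $M^2$ lamps, so their conditional joint law is within $o(1)$ of uniform.

The lamplighter position at time $t$ is within $0.1$ of uniform if $C$ is large. Finally, the product of the letters in $F$ is independent of all rare letters, and is within $o(1)$ of uniform on $F$. The total distance is at most $0.2+o(1)$. ∎

## 6. Regeneration blocks and their variances

From now on, the dynamic walk starts at the identity, with the edges in equilibrium.

### 6.1. Blocks

We use a version of the regeneration times of [10, 16]. Let $t_1<t_2<\cdots$ be the attempt times. Independently give attempt $j$ a uniform letter $s_j\in S$, a Bernoulli$(p)$ coin $b_j$, and an exponential timer $E_j$ of rate $\mu$. Let $e_j$ be the edge from the current position in direction $s_j$.

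The outcome $\omega_j\in\{0,1\}$ is defined as follows. If $i$ is the latest earlier attempt on $e_j$ and $t_j<t_i+E_i$, put $\omega_j:=\omega_i$. In all other cases, put $\omega_j:=b_j$. The walker crosses when $\omega_j=1$. Each timer is consulted at most once, so the Markov property of the edges shows that this walk has the correct law.

The intervals $[t_j,t_j+E_j]$ form an $M/M/\infty$ queue. A *block* consists of the attempts in one busy period. No outcome is copied from an earlier block, so the blocks, viewed from their starting points, are i.i.d.

The number $K$ of attempts in a block is independent of the letters and coins. It has an exponential tail depending only on $\mu$, because the jump chain of the queue has uniformly negative drift outside a finite set. With probability $1-o(1)$, the first $M^2L$ blocks all have $K\le R$. At a cost of $o(1)$ in total variation, **we condition every block on $K\le R$.**

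### 6.2. Local symmetry

Within one block, different stations serve different sites. To express this, let

$$
\Gamma^*:=(H\wr\mathbb Z^2)\times F,\qquad H:=H_0\times H_1\times\mathbb Z^2\times H_3 .
$$

Interpret the letters in $\Gamma^*$ by letting station $k$ act on the corresponding factor of the lamp under the lamplighter. Here $u_1,u_2$ are the standard generators of the factor $\mathbb Z^2$ of $H$.

The four boxes $[-R,R]^2-o_k$ embed disjointly in $\mathbb T$, and $2R<q$. A word of length at most $R$ is therefore trivial in $\Gamma$ if and only if it is trivial in $\Gamma^*$. Such words decide whether two attempts in a block use the same edge. Thus a block has the same outcomes in both groups.

The *type* $\xi$ of a block records $K$ and the lamplighter path $(z_0=0,z_1,\ldots,z_K)$. Put $D(\xi):=z_K$. For $x\in\mathbb Z^2$, let $\Delta_i(x)$ be the net power of $u_i$ applied while the lamplighter is at $x$.

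The map $z\mapsto-z$ induces an automorphism of $\Gamma^*$ that permutes the letters, so $D$ has a symmetric law. Inverting $u_i$ gives another such automorphism, and this one preserves the type. Hence $\Delta_i(x)$ is symmetric given $\xi$. Define

$$
v_i(\xi,x):=\mathbb E[\Delta_i(x)^2\mid\xi],\qquad
\sigma_i:=\mathbb E\sum_x\Delta_i(x)^2 .
$$

Since $\sum_x\Delta_i(x)^2\le4K^2$, and blocks with $K=1$ have probability bounded below, we have $c\le\sigma_i\le C$.

**Lemma 6.1.** *For every $\mu>0$, the group $F$ can be chosen so that, for every $p\in(0,1)$ and all large $M$,*

$$
\sigma_1-\sigma_2\ge c(\mu)\,p^3(1-p),\qquad c(\mu)>0.
$$

The proof is in Section 9.2. We fix this choice of $F$.

## 7. The dynamic walk

Let $\mathcal G$ be the $\sigma$-field generated by the types of all blocks. Given $\mathcal G$, the blocks are independent. Let $Z_j$ be the lamplighter position after $j$ blocks, and let $W_j$ be the clock, lifted to $\mathbb Z$. We follow the walk for

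$$
N:=\lfloor\varepsilon M^2L/\log L\rfloor
$$

blocks, where $\varepsilon>0$ is a small constant.

### 7.1. Runs

For $a\in\{0,M/8\}$, *column $a$* is the set $\{a\}\times\mathbb Z_{M'}$. Its *posts* are the integers $a+kM/4$, $k\in\mathbb Z$. The post $a+kM/4$ belongs to station $k\bmod4$.

The first *run* of the column begins when $W_j$ first comes within distance $R$ of a post. A new run begins whenever $W_j$ comes within distance $R$ of a post other than that of the current run. Block $j+1$ belongs to the run in progress at time $j$.

During a run, only the station of that run can change lamps in the column. Since the clock moves by at most $R$ per block, consecutive runs have neighboring posts.

Let $\varsigma^2:=\mathbb EW_1^2$, which is at most $C$, and put

$$
g(b):=\varsigma^{-2}\bigl(\mathbb E|b+W_1|-|b|\bigr)=\varsigma^{-2}\,\mathbb E(|W_1|-|b|)_+ .
$$

The equality uses symmetry. It shows that $g$ is an even probability vector supported in $[-R,R]$.

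If a run with post $b$ begins at time $\tau$, its *age* at time $j$ is $\sum_{\tau\le i<j}g(W_i-b)$. The run is *mature* once its age is at least $M/L^3$. A column is *ready* at time $j$ if all its runs begun by that time are mature.

**Lemma 7.1.** *There is a constant $C_1$, independent of $\varepsilon$, such that the following holds with probability at least $0.9-o(1)$. Each of the two columns has at most $C_1N/M^2$ runs by time $N$, and at every time $j\le N$ at least one column is ready.*

*Proof.* Between the beginnings of consecutive runs, the clock moves by at least $M/5$. By orthogonality of martingale increments, the expected number of runs by time $N$ is at most $1+25\varsigma^2N/M^2$. Markov's inequality gives the first assertion with probability $0.9$.

During a run with post $b$, the process $|W_j-b|-\varsigma^2\cdot\text{age}$ is a martingale. Stop it when the run matures or when $|W_j-b|\ge M/20$. By optional stopping, the probability of the latter condition at the stopping time is at most

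$$
\frac{R+\varsigma^2(M/L^3+1)}{M/20}\le\frac C{L^3}.
$$

Take a union bound over the first $C_1N/M^2=O(L)$ runs of each column. With probability $1-o(1)$, each of them matures before the clock reaches distance $M/20$ from its post.

On this event, all completed runs are mature. A column can then fail to be ready only while the clock is within $M/20$ of one of its posts. Posts of different columns are at least $M/8$ apart, so the columns cannot fail together. ∎

### 7.2. The bias of a lamp

Let $\phi_j(x)$ be the lamp at $x$ after $j$ blocks.

**Proposition 7.1.** *If $\varepsilon$ is small enough, there is an event in $\mathcal G$ of probability at least $0.9-o(1)$ on which the following holds. For every $j\le N$, there are $a\in\{0,M/8\}$ and $\kappa\in\{-1,1\}$ such that*

$$
\kappa\left(\mathbb P\bigl(y_0\phi_j(x)=y_0\mid\mathcal G\bigr)-\frac1{2q}\right)\ge M^{-1/10}
$$

*for every $x$ in column $a$.*

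*Proof.* Call a block *simple* if $K=1$ and $z_1=0$. Apply Lemma 4.2 with the above $g$ and with each of

$$
h=v_1,\qquad h=v_2,\qquad h(\xi,x)=\mathbf 1\{\xi\text{ is simple},\ x=0\}.
$$

We work on the intersection of the resulting events with that of Lemma 7.1.

Fix $j\le N$, a ready column, and a site $x$ in it. Suppose that $r$ runs have begun. Let $T_1,\ldots,T_r$ be the conditional expectations, given $\mathcal G$, of the permutation matrices of the lamp increments in these runs, up to time $j$. Define vectors orthogonal to the constants by

$$
\alpha:=\mathbf 1_{\{y_0\}}-\frac1{2q},\qquad \beta:=\mathbf 1_{Y_+}-\frac12 .
$$

By conditional independence, the bias in the proposition equals

$$
\langle\alpha,T_1\cdots T_r\alpha\rangle, \tag{7.1}
$$

where the inner product uses counting measure on $Y$.

*Stations $0$, $1$ and $3$.* Over a mature run of station $k$, the quantity $A_\cdot(x+o_k)$ increases by at least $L^{37}$. The run therefore contains at least $cL^{37}$ simple blocks located at $x+o_k$.

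Every block of the run contributes an average of permutation matrices from $H_k$. This average fixes the $H_k$-invariant vectors, and acts with norm at most $1$ on their orthogonal complement. A simple block at $x+o_k$ applies each letter of the station with probability at least $p/d$, and leaves the lamp unchanged with probability at least $1-p$. By the choice of $S_k$, its norm on that complement is at most $1-c$.

Thus the matrix of the run is within $e^{-L^2}$, in operator norm, of the projection onto the $H_k$-invariant vectors. On vectors of sum zero, this is the projection onto $\alpha$ for $k=0$, and onto $\beta$ for $k=3$. For $k=1$, it averages the two cycles.

*Station $2$.* Take the Fourier transform along $\mathbb Z_q$, with frequencies $\theta\in(2\pi/q)\mathbb Z\cap(-\pi,\pi]$. By the symmetry in Section 6.2, a run acts at frequency $\theta$ as $\operatorname{diag}(m_1(\theta),m_2(\theta))$, where

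$$
m_i(\theta)=\prod_{\text{blocks}}\mathbb E[\cos(\theta\Delta_i)\mid\mathcal G].
$$

Here $\Delta_i$ is the block's rotation of cycle $i$ at the site $x$. Let $V_i$ be the sum of the conditional variances of these rotations over the run. Lemmas 4.2 and 6.1 give

$$
V_2\ge cL^{37},\qquad V_1\ge(1+c)V_2,\qquad \sum_{\text{runs of station }2}V_1\le CL^{43}. \tag{7.2}
$$

If $|\theta|>R^{-2}$, each simple block at $x+o_2$ contributes a factor of absolute value at most $1-c\theta^2$. Hence $|m_i(\theta)|\le e^{-L^2}$.

If $|\theta|\le R^{-2}$, then $|\Delta_i|\le2R$ and Taylor's formula give

$$
\log m_i(\theta)=-\tfrac12\theta^2V_i\bigl(1+O(R^{-2})\bigr).
$$

By (7.2), we have $0<m_1(\theta)\le m_2(\theta)\le1$ at these frequencies. At $\theta_*:=2\pi/q$, using $L^{43}=o(q^2)$, we also obtain

$$
m_2(\theta_*)-m_1(\theta_*)\ge q^{-2},\qquad
\prod_{\text{runs of station }2}m_1(\theta_*)\ge\tfrac12. \tag{7.3}
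$$

*Factorization.* Replace the matrices of stations $0,1,3$ by the corresponding projections, and replace $m_i(\theta)$ by zero for $|\theta|>R^{-2}$. All the matrices are contractions, so (7.1) changes by at most $re^{-L^2}$.

The rank-one projections split the resulting expression into at most $r+1$ factors $\langle\psi,B\psi'\rangle$, with a division by $\|\alpha\|^2\le1$ or $\|\beta\|^2=q/2$ at each projection. Here $\psi,\psi'\in\{\alpha,\beta\}$, and $B$ is a possibly empty alternating product of matrices of stations $1$ and $2$.

We claim that each factor has absolute value at least $q^{-6}$, and that its sign depends only on the sequence of stations. The Fourier transforms are

$$
\hat\alpha(\theta)=(1,0),\qquad \hat\beta(\theta)=(1,-1)\qquad(\theta\ne0),
$$

$$
\hat\alpha(0)=\tfrac12(1,-1),\qquad \hat\beta(0)=(1-q/2)(1,-1).
$$

There are three cases.

1. *$B$ is empty.* The values $\langle\alpha,\alpha\rangle$, $\langle\alpha,\beta\rangle$ and $\langle\beta,\beta\rangle$ are all at least $1/2$.

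2. *$B$ is one run of station $2$.* If $\psi=\psi'$, all Fourier terms are nonnegative, and frequency zero contributes at least $1/(2q)$. Otherwise, the factor is
$$
\frac1q\Bigl(1-\frac q2+\sum_{0<|\theta|\le R^{-2}}m_1(\theta)\Bigr)\le-\frac14 .
$$

3. *$B$ contains station $1$.* Frequency zero contributes nothing. The factor equals
$$
\frac1{2q}\sum_{\theta\ne0}\ell(\theta)\,\ell'(\theta)\prod\frac{m_1(\theta)+m_2(\theta)}2,
$$
where the product is over the runs of station $2$ lying between two runs of station $1$. The terms $\ell,\ell'$ come from the two ends. An end $\alpha$ contributes $1$ or $m_1(\theta)$. An end $\beta$ contributes $m_1(\theta)-m_2(\theta)\le0$, because runs of stations $3$ and $1$ are never consecutive. All nonzero summands therefore have the same sign, determined by the number of ends equal to $\beta$. By (7.3), frequency $\theta_*$ alone contributes at least $q^{-5}/4$ in absolute value.

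This proves the claim. The sequence of stations is the same for all sites of the column. Hence there is one sign $\kappa$ such that, throughout the column,

$$
\kappa\langle\alpha,T_1\cdots T_r\alpha\rangle\ge q^{-7(r+1)}-re^{-L^2}.
$$

Finally, $r\le C_1\varepsilon L/\log L$ and $\log q\le30\log L$. For small $\varepsilon$ and large $M$, the right side is at least $M^{-1/10}$. ∎

### 7.3. A distinguishing statistic

**Proposition 7.2.** *On $G_M$, we have $t_{\rm mix}^{(\mu,p)}\ge cM^2L/\log L$ for all large $M$.*

*Proof.* In column $a$, take the test sites $(a,3Rk)$, $0\le k<\lfloor M'/(3R)\rfloor$. There are at least $M^{0.9}$ of them. Let $\Phi_a$ be the fraction of test sites whose lamp fixes $y_0$, minus $1/(2q)$. Define

$$
\mathcal A:=\bigl\{\gamma\in\Gamma:\ \max(|\Phi_0(\gamma)|,|\Phi_{M/8}(\gamma)|)\ge\tfrac12M^{-1/10}\bigr\}.
$$

By Hoeffding's inequality, the uniform measure of $\mathcal A$ is $o(1)$.

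A block can reach at most one test site of a given column, and $\mathcal G$ determines which one. Given $\mathcal G$, the test lamps of a column after $j$ blocks are therefore independent. Apply Hoeffding's inequality and a union bound over $j\le N$ and the two columns. With probability $1-o(1)$, every one of these statistics is within $\frac14M^{-1/10}$ of its conditional mean.

By Proposition 7.1, with probability at least $0.9-o(1)$,

$$
\max(|\Phi_0|,|\Phi_{M/8}|)\ge\tfrac34M^{-1/10}
$$

after $j$ blocks, for every $j\le N$. Within a block, each statistic changes by at most $M^{-0.9}$. Hence the walker stays in $\mathcal A$ throughout the first $N$ blocks.

With probability $1-o(1)$, fewer than $N$ attempts occur by time $N/2$. The law of the walker at that time is thus at distance at least $0.9-o(1)$ from uniform. ∎

*Proof of Theorem 2.1.* The graphs $G_M$ depend on $\mu$ through $F$, and do not depend on $p$. Their degrees are bounded, so we may pass to a subsequence of constant degree.

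By Proposition 5.1 and (4.1), we have $t_{\rm mix}^{\rm SRW}+\log n\le CM^2$ and $L\le\log\log n\le2L$. Proposition 7.2 now gives the theorem. ∎

## 8. Concluding remarks

The slowdown is visible in the position of the walker alone, with the edges started in equilibrium. It is not caused by an unfavorable initial environment, or by the time needed to refresh all the edges.

For fixed $\mu\le1$ and $p\in(0,1)$, the bounds of [10] imply $t_{\rm mix}^{(\mu,p)}=O(t_{\rm mix}^{\rm SRW}\log n)$ on every graph. The largest possible ratio on transitive graphs of bounded degree therefore lies between the order in Theorem 2.1 and $\log n$. We have not determined it.

Hermon and Sousi also propose a comparison of $L^\infty$ mixing times. Theorem 2.1 concerns only total variation and does not decide that statement.

## 9. Technical proofs

### 9.1. Proof of Lemma 4.2

Write the frequencies of $\mathbb T$ as $\theta\in(-\pi,\pi]^2$. The assumption on $D$ gives

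$$
\operatorname{Re}\bigl(1-\mathbb Ee^{i\theta\cdot D}\bigr)\ge c|\theta|^2. \tag{9.1}
$$

For $\theta_2\neq0$, we have $M^{-1}\sum_{\theta_1}|\theta|^{-2}\le C/|\theta_2|$. Summing, we obtain the first of the bounds

$$
\sum_{\theta:\,\theta_2\ne0}|\theta|^{-2}\le C|\mathbb T|L,\qquad
\sum_{\theta_1\ne0}|\theta_1|^{-1}\le CML,\qquad
\sum_{\theta_1\ne0}|\theta_1|^{-2}\le CM^2. \tag{9.2}
$$

The other two are immediate.

*Maximal occupation time.* Let $J:=\lfloor M^2L\rfloor$, and regard $Z$ as a walk on $\mathbb T$. Fourier inversion, (9.1) and (9.2) give

$$
\sum_{j\le J}\mathbb P(Z_j=0)
\le C\sum_{j\ge0}(1-1/J)^j\,\mathbb P(Z_j=0)
\le\frac C{|\mathbb T|}\Bigl(J+\sum_{\theta\ne0}|\theta|^{-2}\Bigr)\le CL^{41}.
$$

By Markov's inequality and the strong Markov property, a given site is visited more than $CkL^{41}$ times by time $J$ with probability at most $2^{-k}$. Take $k=R$. With probability $1-o(1)$,

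$$
\text{no site is visited more than }CL^{43}\text{ times by time }J. \tag{9.3}
$$

Since $A_j(x)$ is a weighted average of occupation times, this proves the second assertion.

*A corrector.* Define

$$
f(x):=\mathbb Eh(\xi,x)-\bar h\,g(x_1)/M'.
$$

Then $\sum_xf(x)=0$ and $\|f\|_1\le8R^2$. Since $f$ is supported on $|x_1|\le R$, we also have $|\hat f(\theta_1,0)|\le8R^3|\theta_1|$.

By (9.1), there is a unique function $u$ of sum zero with

$$
u(x)-\mathbb Eu(x-D)=f(x).
$$

Fourier inversion and (9.2) give $\|u\|_\infty\le CR^3L$. Translation invariance of counting measure then gives

$$
\sum_x\mathbb E\bigl(u(x-D)-u(x)\bigr)^2=2\langle u,f\rangle\le CR^5L. \tag{9.4}
$$

*Concentration.* For fixed $x$, the process

$$
\mathcal M_j:=\sum_{i<j}h(\xi_{i+1},x-Z_i)-\bar hA_j(x)+u(x-Z_j)-u(x)
$$

is a martingale with increments bounded by $CR^3L\le CL^7$. Its conditional variance at step $i+1$ has the form $w(x-Z_i)$. By (9.4) and the bound on the mass of $h$, we have $\sum_yw(y)\le CL^{11}$. On the event (9.3), the predictable quadratic variation satisfies $\langle\mathcal M\rangle_J\le CL^{54}$.

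For a martingale starting at zero with increments bounded by $b$, Freedman's inequality [4] states that

$$
\mathbb P\Bigl(\max_{j\le J}|\mathcal M_j|\ge\lambda,\ \langle\mathcal M\rangle_J\le v\Bigr)
\le2\exp\Bigl(-\frac{\lambda^2}{2(v+b\lambda)}\Bigr).
$$

With $\lambda=L^{28}$, the right side is at most $2e^{-cL^2}$. A union bound over $x$, together with $\|u\|_\infty\le CL^7$, proves the first assertion. ∎

### 9.2. Proof of Lemma 6.1

In this proof, $c$ and $C$ depend only on $\mu$. We work in $\Gamma^*$ and assume that $|F|>d_0$, so that $|F|-1\ge d/2$.

*A coupling.* Let $\iota$ be the involution of $S$ that exchanges

$$
u_1^{\pm1}\leftrightarrow u_2^{\pm1},\qquad u_1^{\pm2}\leftrightarrow u_2^{\pm2}\zeta,
$$

and fixes the other letters. It commutes with inversion.

Run two copies of a block with the same times, timers and coins. The first uses the letters $s_j$, and the second uses $\iota s_j$. Let $Q$ be $\sum_x\Delta_1(x)^2$ in the first copy, and let $Q'$ be $\sum_x\Delta_2(x)^2$ in the second. Then

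$$
\sigma_1-\sigma_2=\mathbb E(Q-Q'),\qquad 0\le Q,Q'\le4K^2.
$$

If all rare attempts have the same outcomes in both copies, then $Q=Q'$.

*Words.* Call a word $v$ *asymmetric* if exactly one of $v$ and $\iota v$ is trivial. On $H\wr\mathbb Z^2$, the map $\iota$ is the automorphism exchanging $u_1$ and $u_2$. It changes the $F$-coordinate of a word by one factor $\zeta$ for each letter with exponent $\pm2$.

An asymmetric word is therefore trivial in $H\wr\mathbb Z^2$, and for some $i$ it contains an odd number of letters with $u_i$-exponent $\pm2$. Its total $u_i$-exponent vanishes, so it also contains at least two letters $u_i^{\pm1}$. Thus an asymmetric word has at least three rare letters. If it has exactly three, they involve the same $u_i$, and their exponents are a permutation of $\pm(2,-1,-1)$.

Suppose that the outcomes agree before attempt $j$. Call a pair $i<j$ *ambiguous* if $e_i=e_j$ in exactly one copy. The outcomes at $j$ can differ only if such a pair exists.

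For an ambiguous pair, consider the copy in which the edges coincide. Let $w$ be the word of successful letters strictly between attempts $i$ and $j$. Then one of the following words is trivial in that copy, and asymmetric:

$$
\begin{cases}
s_i^{\omega_i}w,&\text{if the attempts start at the same endpoint},\\
s_i^{\omega_i-1}w,&\text{if they start at opposite endpoints}.
\end{cases} \tag{9.5}
$$

Here the letters are those of the copy under consideration. An asymmetric word cannot be reduced to the empty word by cancelling adjacent inverse letters. Hence, in this copy, the edge $e_j$ and the previously crossed edges together contain a cycle.

*The coins.* We claim that $Q\ne Q'$ requires at least three coins equal to $1$ and at least one equal to $0$. If all coins equal $1$, all attempts succeed, which proves the second part.

For the first part, let $j$ be the first attempt with different outcomes. A cycle has at least three edges, and the first crossing of each edge uses its own coin, equal to $1$. If $b_j=1$, the cycle above supplies two earlier such coins.

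If $b_j=0$, then in one copy attempt $j$ repeats the outcome of a successful attempt $i$. In the other copy, either $e_i\ne e_j$, or $e_i=e_{i'}=e_j$ for some $i<i'<j$. Accordingly, $(i,j)$ or $(i',j)$ is ambiguous. In both cases, $e_j$ has already been crossed in the copy containing the cycle. That cycle supplies three coins equal to $1$, and the claim follows.

Given $K$, the required event for the coins has probability at most

$$
K^4p^3(1-p). \tag{9.6}
$$

*At most three rare attempts.* Suppose $(i,j)$ is ambiguous. If $s_j$ is rare, then so is $s_i$, and (9.5) requires at least two rare attempts between them. If $s_j\in F$, it requires at least three rare attempts before $j$. So in a block with at most three rare attempts, an ambiguous pair can end only after all of them. Hence $Q=Q'$.

*Exactly four rare attempts.* Consider an auxiliary walk on $F/\langle\zeta\rangle$. It ignores rare letters, and it applies a letter $s_j\in F$ exactly when $b_j=1$. Let $\mathcal E$ be the event that every letter in $F$ points to a coset that this walk has neither occupied nor pointed to before.

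Condition on the times, timers and coins, and on the positions and values of the rare letters. The remaining letters are independent and uniform on $F\setminus\{1\}$, so

$$
\mathbb P(\mathcal E^c\mid\text{these data})\le\frac{2K^2}{|F|-1}. \tag{9.7}
$$

On $\mathcal E$, induction shows that every attempt with a letter in $F$ uses a new edge, in both copies. The projections of both copies to $F/\langle\zeta\rangle$ follow the auxiliary walk, which never returns to a coset it has left.

We show that $Q\ge Q'$ on $\mathcal E$. We may assume that there is an ambiguous pair $(i,j)$. Then $i$ and $j$ are the first and fourth rare attempts, and no letter in $F$ succeeds between them. The word (9.5) consists of $s_i^{\pm1}$ followed by the other two rare letters, and it traces a triangle. This word is trivial in the copy in which the letters involve $u_1$.

If that is the second copy, then $Q=Q'=0$. Otherwise, let $a$ be the exponent of $s_i$. In the second copy, $e_j$ is new, and the outcome is $b_j$. In the first copy, the outcome $\omega_j$ is either $b_j$ or $\omega_i$. There are two cases.

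- If $\omega_i=1$, the walker goes around the triangle and attempts the first edge again. Then $Q=a^2\omega_j\ge a^2b_j=Q'$.
- If $\omega_i=0$, the walker bypasses the closed edge and attempts it from the other end. Then $Q=a^2(1-\omega_j)\ge a^2(1-b_j)=Q'$.

*Conclusion.* We have $Q\ge Q'$ unless there are at least five rare attempts, or there are four and $\mathcal E$ fails. Given the times, timers and coins, (9.7) bounds the probability of these exceptions by

$$
(Kd_0/d)^5+(Kd_0/d)^4\,\frac{4K^2}d\le CK^6d^{-5}.
$$

Together with (9.6) and the exponential tail of $K$, this gives

$$
\mathbb E(Q'-Q)_+\le C\,\mathbb E[K^{12}]\,p^3(1-p)d^{-5}\le Cp^3(1-p)d^{-5}.
$$

On the other hand, the event $\{K=4,\ t_4<t_1+E_1\}$ has probability at least $c$. If, in addition, the letters are $(u_1,u_1,u_1^{-2},u_1)$ and the coins are $(1,1,1,0)$, then $Q=1$ and $Q'=0$. Therefore

$$
\sigma_1-\sigma_2\ge p^3(1-p)\bigl(cd^{-4}-Cd^{-5}\bigr).
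$$

Since $|F|\le d\le|F|+d_0$, a sufficiently large $F$, depending only on $\mu$, proves the lemma. ∎
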